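# Exact decoding of surface and toric codes: elementary proofs and better bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazzi gave fast sequential and parallel exact decoders for the toric, planar and rotated surface codes. His proofs import the weighted blossom algorithm, the theorem that planar perfect matching is in NC, a sparse determinant algorithm, and Pfaffian formulas on the torus. We prove all of his decoding theorems without these results. The proofs also remove a logarithmic factor from minimum-weight decoding, and they make coset decoding as cheap on the torus as in the plane.

## 1. Introduction

Under independent bit-flip and phase-flip noise of rate $p$, the two error types are decoded separately. Given a syndrome, *separate minimum-weight* (SMW) decoding outputs a consistent error of least weight. *Separate most likely coset* (SMLC) decoding outputs an error in a most probable consistent stabilizer coset.

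Let $n$ be the number of qubits. Let $\omega>2$ be any exponent such that $k\times k$ matrices can be multiplied in $O(k^\omega)$ operations. We exclude the trivial cases $p\in\{0,\frac12,1\}$. As in [1], $p$ is a fixed rational in statements about bit complexity and NC.

**Theorem.** *The following hold, with deterministic algorithms.*

* **(a)** *For the toric, planar and rotated codes, SMLC decoding takes $O(n^{\omega/2})$ arithmetic operations and $\tilde O(n^{\omega/2+1})$ bit operations, and is in NC.*
* **(b)** *For the same three codes, SMW decoding takes $O(n^{3/2})$ time.*
* **(c)** *For the planar and rotated codes, SMW decoding is in NC.*

### Previous results

Bazzi [1, Theorems 4.3, 4.4, 5.3, 5.9] proved (c), proved (b) with time $O(n^{3/2}\log n)$, and proved (a) for the planar and rotated codes. For toric SMLC decoding he obtained $O(n^3)$ arithmetic operations and $\tilde O(n^4)$ bit operations. The obstacle there was finding the signs of four Pfaffians.

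Earlier, Bravyi, Suchara and Vargo [2] gave a planar SMLC decoder using $O(n^2)$ arithmetic operations. Nested dissection was known to evaluate Ising partition functions in $O(n^{3/2})$ operations, also on the torus [3]. Minimum joins in planar graphs were known to take $O(n^{3/2}\log n)$ time [4]. Part (c) follows from the NC algorithms for planar weighted matching of Anari and Vazirani [5] and Sankowski [6].

### What is new

The known proofs are reductions to substantial theorems. We replace each of those theorems by a direct argument.

| Part | Imported in [1] | Replacement here |
|---|---|---|
| (a), plane | Pfaffian orientations and Yuster's sparse determinant algorithm [7] | A trace identity and a product of band matrices |
| (a), torus | The Galluccio–Loebl formula [8] and signed Pfaffians | Take the smallest of four squared traces |
| (b) | Weighted blossom search with dual variables and priority queues [9] | Unweighted augmenting-path search |
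| (c) | The Anari–Vazirani theorem | Weight a spanning tree by zero, number the other edges, and use Euler's formula |

To my knowledge these arguments are new, as are the bound in (b) and the sign-free toric decoder. They build on several known ideas:

* The transfer matrices of Section 3 go back to Kaufman [10] and were used for decoding in [2].
* Lemma 2 and its proof by star contraction are due to Sebő [11]. We include the proof.
* The bisection in Section 5 follows Lipton and Tarjan [12].
* Reading a dual solution from optimal values and recursing on its parts comes from [6, 13].

The degree-three theorems of [1] shrink its gadget graphs by a constant factor. They are not needed or reproved here.

### Tools

We use only these classical facts.

* **(T1)** Given a graph $Q$ and a matching missing exactly one node, one Edmonds search finds all nodes $K$ for which $Q-K$ has a perfect matching. It also finds that matching for any one such $K$. This takes linear time [14].
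* **(T2)** A $k\times k$ determinant takes $O(k^\omega)$ field operations. Determinants, iterated matrix products, spanning trees and transitive closure are in NC [15].
* **(T3)** In a planar graph, the minimum *size* of an edge set with prescribed odd-degree vertices is computable in NC. This follows from Fisher–Kasteleyn counting and parallel determinants [16].

Fact (T3) supplies a number, not an edge set. It is used only for (c), and such counting is also the starting point of [5, 6].

## 2. The three graphs

For each error type, the qubits are the edges of a connected graph $G$ of side $L=\Theta(\sqrt n)$. We may assume $L\ge3$. Parallel edges are allowed throughout. Write $+$ for symmetric difference and $\partial J$ for the set of odd-degree vertices of an edge set $J$. A *cycle* is an edge set with $\partial J=\emptyset$.

* **Toric code.** $G$ is the $L\times L$ grid on the torus. An error $E$ has syndrome $\partial E$. Each cycle has two winding parities, and the stabilizers are the cycles for which both vanish.
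* **Planar code.** Take the grid with $L$ rows and $L+1$ columns. Contract its first column to a vertex $t_0$ and its last column to a vertex $t_1$.
* **Rotated code.** Take the points $(x,y)\in\{0,\dots,L\}^2$ with $x+y$ of a fixed parity, and join diagonal neighbours. Merge the points with $y=0$ into $t_0$ and those with $y=L$ into $t_1$.

In the last two cases, the syndrome is $\partial E\setminus\{t_0,t_1\}$ and the stabilizers are all the cycles. The two possible values of $\partial E$ give the two cosets.

Thus SMW decoding amounts to finding a smallest $J$ with $\partial J=S$, for one or two even sets $S$. Some $J$ with $\partial J=S$ is easy to find, in linear time or in NC: take the edges of a spanning tree that cut off an odd part of $S$.

## 3. The most likely coset: proof of (a)

### A trace identity

Let $X_i,Z_i$ be the Pauli matrices on $m$ bits, and put
$$g_{2i-1}=Z_1\cdots Z_{i-1}X_i,\qquad g_{2i}=g_{2i-1}Z_i,\qquad \Pi=Z_1\cdots Z_m .$$
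The $g_j$ anticommute and satisfy $g_j^2=(-1)^{j+1}$. Their $4^m$ ordered products form a basis of the matrix algebra, and all but the empty product are traceless. Also
$$g_{2i-1}g_{2i}=Z_i,\qquad g_{2i}g_{2i+1}=X_iX_{i+1},\qquad g_{2m}g_1=-\Pi X_mX_1. \tag{1}$$

A *gate* is a matrix $\alpha+\beta\Gamma$ with $\Gamma=g_jg_{j+1}$, indices taken modulo $2m$. Since $\Gamma^2=1$, its inverse is $(\alpha-\beta\Gamma)/(\alpha^2-\beta^2)$ whenever $\alpha^2\ne\beta^2$.

The matrix $\Gamma$ anticommutes with $g_j,g_{j+1}$ and commutes with the other generators. Left multiplication by $\Gamma$ acts on the span of $g_j,g_{j+1}$ as $K=\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So conjugation by the gate acts on this span as $(\alpha+\beta K)(\alpha-\beta K)^{-1}$, and it fixes the other generators.

For a product $U$ of invertible gates, let $R_U$ be the $2m\times2m$ matrix of $g\mapsto UgU^{-1}$ on the span of the generators. Let $c(U)=\prod(\alpha^2-\beta^2)$, the product being over the gates of $U$.

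**Lemma 1.** $(\operatorname{Tr}U)^2=c(U)\det(I+R_U)$.

*Proof.* On the whole matrix algebra, conjugation by $U$ has trace $\operatorname{Tr}U\cdot\operatorname{Tr}U^{-1}$. A product of anticommuting elements equals its antisymmetrization, so conjugation acts on products of $k$ distinct generators as $\bigwedge^kR_U$. Its trace is therefore also $\sum_k\operatorname{Tr}\bigwedge^kR_U=\det(I+R_U)$.

Reversing the order of generators fixes $1$ and changes the other basis elements at most by a sign, so it preserves traces. It sends $U$ to $c(U)U^{-1}$. Hence $\operatorname{Tr}U=c(U)\operatorname{Tr}U^{-1}$. ∎

A *layer* $\Lambda$ is a product of gates on disjoint pairs of generators. Let $\Lambda^\pm$ be the $2m\times 2m$ matrix with blocks $\alpha\pm\beta K$ on these pairs and the identity elsewhere. These two matrices commute. If $\Lambda$ is invertible, then $R_\Lambda=\Lambda^+(\Lambda^-)^{-1}$ and $c(\Lambda)=\det\Lambda^-$.

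### Planar and rotated codes

Fix an error $E$. Put $(f_e,f'_e)=(1-p,p)$ if $e\notin E$, and $(f_e,f'_e)=(p,1-p)$ otherwise. Then
$$\Pr(E+C)=\prod_{e\notin C}f_e\prod_{e\in C}f'_e .$$

Split $t_0$ and $t_1$ back into their lattice points. Then $G$ becomes a subgraph of a square grid whose $m=O(L)$ rows are paths. For the rotated code, the rows are the lines on which $x-y$ is constant. The points of $t_0$ are the left ends of consecutive rows, and the points of $t_1$ are the right ends of consecutive rows.

Assign one bit to each row, recording whether its current edge lies in $C$. Give an edge of row $i$ the matrix $\operatorname{diag}(f_e,f'_e)$ on bit $i$. Give an edge between rows $i$ and $i+1$ the matrix $f_e+f'_eX_iX_{i+1}$. By (1), these are invertible gates.

Applying them column by column gives a product $U$ of $O(L)$ layers. Expanding the product shows that $\langle y|U|x\rangle=\sum\Pr(E+C)$. Here $C$ ranges over the edge sets whose boundary is the sum of the left ends selected by $x$ and the right ends selected by $y$.

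Let $D_0=\prod(1+X_iX_{i+1})$, over adjacent pairs of rows starting in $t_0$. Then $D_0|0\rangle$ is the sum of $|x\rangle$ over all even subsets $x$ of these rows. Define $D_1$ likewise for $t_1$, and put $P=|0\rangle\langle0|=\prod_i(1+Z_i)/2$. The coset of $E$ has probability $\operatorname{Tr}(PD_1UD_0)$, and
$$\big(\operatorname{Tr}PD_1UD_0\big)^2=c(U)\det\begin{pmatrix}P^-D_0^-&-P^+D_1^+\\ R_UD_0^+&D_1^-\end{pmatrix}. \tag{2}$$
To see this, first replace $P,D_0,D_1$ by invertible layers on the same pairs. Taking the Schur complement of $D_1^-$ then turns (2) into Lemma 1. Both sides are polynomials in the coefficients of these three layers, so (2) holds for all coefficients.

The decoder evaluates (2) for both cosets and takes the larger.

### The torus

Build $U$ in the same way from an error $E$ with the given syndrome. For a cycle $C$, let $a$ be the parity of its edges between the last and first columns. Let $b$ be the parity of its edges between the last and first rows. Let $\pi_{ab}$ be the sum of $\Pr(E+C)$ over cycles of type $(a,b)$. These are the four coset probabilities. Let $\pi$ be their sum.

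For $j\in\{0,1\}$, obtain $U_j$ from $U$ by replacing each $X_mX_1$ with $(-1)^j\Pi X_mX_1$. By (1), both $U_j$ and $\Pi U_j$ are products of $O(L)$ invertible layers. The matrix $\Pi$ commutes with every gate, and it equals $(-1)^a$ on the terms of type $(a,b)$. Hence, with subscripts modulo 2,
$$\operatorname{Tr}(\Pi^iU_j)=\sum_{a,b}(-1)^{ia+jb+ab}\pi_{ab}=(-1)^{ij}\,(\pi-2\pi_{j+1,\,i+1}).$$
So Lemma 1 gives all four numbers $(\pi-2\pi_{ab})^2$.

No signs are needed. If two different cosets have probabilities $x$ and $y$, then
$$(\pi-2x)^2-(\pi-2y)^2=4(y-x)(\pi-x-y),\qquad \pi-x-y>0 .$$
Therefore **the most likely coset is the one with the smallest square**.

### Cost

In each case we multiply $O(L)$ matrices $R_\Lambda$ of order $O(L)$ and take a determinant of order $O(L)$. This is in NC by (T2).

Each $R_\Lambda$ has bandwidth $O(1)$. On the torus, use the index order $1,2m,2,2m-1,\dots$ to see this. Multiply the matrices in a balanced binary tree. A product of $k$ of them is block tridiagonal with blocks of order $O(k)$, so two such products can be multiplied in $O((L/k)k^\omega)$ operations. This level of the tree has $O(L/k)$ multiplications. Summing $O(L^2k^{\omega-2})$ over $k=1,2,4,\dots$ gives $O(L^\omega)=O(n^{\omega/2})$. The determinant costs no more.

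For bit complexity, scale each gate by a fixed integer to make its coefficients integral. The squared traces become integers of $O(n)$ bits. Compute them modulo $O(n)$ primes of $O(\log n)$ bits, skipping the $O(1)$ primes that divide a fixed denominator, and use Chinese remaindering. This proves (a). ∎

## 4. The structure of minimum joins

A *pair* $(G,T)$ consists of a connected graph and a vertex set $T$ of **odd** size. A *join rooted at $v$* is an edge set $J$ with $\partial J=T+v$. The least size of such a join is the *height* $h(v)$, and joins of that size are *optimal*.

In this section $G$ is bipartite. The parity of $|J|$ is then the parity of the part of $\partial J$ in one colour class. Toggling an edge moves the root along that edge, so adjacent heights differ by exactly one.

The *basin* of a vertex $x$ is its component in the subgraph induced by $\{h\le h(x)\}$. The highest vertices of a basin are its *tops*. Write $\delta(B)$ for the set of edges leaving $B$. Each edge lies in $\delta(B)$ for exactly one basin $B$, namely the basin of its lower end.

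**Lemma 2 (Sebő).** *Every basin contains an odd number of vertices of $T$, and $h(v)$ is the number of basins not containing $v$.*

*Proof.* We use induction, the one-vertex case being trivial. Let $x$ minimize $h$, let $N$ be its neighbourhood, and let $J_0$ be optimal at $x$. No edge of $J_0$ meets $x$, since removing it would give a smaller join. In particular, $x\in T$.

Contract $N\cup\{x\}$ to one vertex and take the image of $T$ modulo 2. This gives a smaller bipartite pair, with heights $h'$. We claim that
$$h(v)=h'(v)+1\qquad(v\ne x). \tag{3}$$
Every join rooted at $v$ has an edge at $x$, which gives $\ge$.

Conversely, take an optimal join $J$ rooted at $v$ in the contracted graph. Viewed in $G-x$, it has $\partial J=T+x+v+Y$ for some odd set $Y\subseteq N$. Choose $J$ with $|Y|$ least.

Suppose $|Y|\ge3$. Since $\partial(J+J_0)=Y+v$, the set $J+J_0$ contains a path $P$ between distinct $y,z\in Y$. Then $J_0+P+xy$ is a join rooted at $z$, and $h(z)=|J_0|+1$, so $|J_0+P|\ge|J_0|$. But $|J+P|+|J_0+P|=|J|+|J_0|$. Thus $J+P$ is also optimal and has a smaller set $Y$, a contradiction. So $Y=\{y\}$, and the join $J+xy$ proves (3).

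By (3), the basins of $G$ are $\{x\}$ and the preimages of the basins of the contracted graph. Both assertions follow by induction. For $v=x$, note that the contracted vertex has height $h(x)$. ∎

A join rooted at $v$ meets $\delta(B)$ in an odd number of edges whenever $v\notin B$. So Lemma 2 gives:

> $(\ast)$ A join rooted at $v$ is optimal if and only if it consists of exactly one edge from $\delta(B)$ for each basin $B\not\ni v$.

The one-vertex basins are the local minima of $h$, and they lie in $T$. Call a bipartite pair *normal* if, conversely, every vertex of $T$ is a local minimum.

Any pair can be made normal in two steps. Both steps preserve the joins rooted at old vertices, and the new heights are explicit.

1. Subdivide every edge once. This doubles the old heights and makes the graph bipartite. A new vertex is not a local minimum, so its height is one more than the least height of a neighbour.
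2. Move each vertex of $T$ to a new pendant leaf. This adds $|T|$ to the old heights, and each new leaf is one lower than its neighbour.

Now let the pair be normal, and let $B$ be a basin with more than one vertex. Deleting its tops leaves basins one level lower, which we call its *children*. The *piece* $Q_B$ is the graph whose nodes are these children. It has one edge, called a *link*, for each two-edge path that joins different children through a top of $B$.

Consider the following procedure, where $r\in B$.

> **Join$(B,r)$.** If $B=\{r\}$, stop.
> 1. If $r$ is a top of $B$, output any downward edge $rr'$ and replace $r$ by $r'$.
> 2. Let $K$ be the child containing $r$. Choose a perfect matching of $Q_B-K$, and output both edges of each of its links.
> 3. Call Join$(K,r)$. For every other child $K'$, call Join$(K',u)$, where $u\in K'$ is the end of its link.

**Lemma 3.** *In a normal pair with vertex set $V$, the possible outputs of* Join$(V,v)$ *are exactly the optimal joins rooted at $v$. Every piece is factor-critical, that is, deleting any node leaves a graph with a perfect matching.*

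*Proof.* The tops of $B$ are outside $T$ when $|B|>1$. So, by induction, an output of Join$(B,r)$ has boundary $(T\cap B)+r$. A basin containing $v$ is called with root $v$, and any other basin is called with one of its tops. Hence the output satisfies $(\ast)$.

Conversely, let $J$ be optimal. Put $r_B=v$ if $v\in B$. Otherwise let $r_B$ be the end in $B$ of the edge of $J\cap\delta(B)$. When $|B|>1$, a top of $B$ has an odd number of downward $J$-edges exactly if it is $r_B$. Pair these edges at each top, leaving one over for Step 1 if that top is $r_B$. By $(\ast)$, the resulting links form the matching required in Step 2.

Taking $v$ in any given child $K$ shows that $Q_B-K$ has a perfect matching. ∎

## 5. The sequential decoder: proof of (b)

Call a pair *solved* if we know $h$ and one optimal join, with any root. Put $\|G\|=|V|+\sum_v\deg(v)^2$. Normalization changes this by only a constant factor, and the code graphs have $\|G\|=O(n)$.

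**Lemma 4.** *For a solved pair, each of the following can be found in time $O(\|G\|)$:*

1. *an optimal join with any given root;*
2. *for a given edge $e$, the set $R$ of roots at which some optimal join contains $e$.*

*Proof.* Normalize, replacing $e$ by either of its halves. Build the basins from the bottom up, by a component search on the vertices of each height and the basins one level below. Then build the pieces, whose total size is $O(\|G\|)$.

By the proof of Lemma 3, the known join gives a matching missing one node in every piece. So we can run Join with one search (T1) per piece. This proves the first assertion.

For the second, let $B_0\subset B_1\subset\dots\subset V$ be the basins containing the lower end of $e$, so that $e\in\delta(B_0)$. Let $R_i$ be the set of $r\in B_i$ for which Join$(B_i,r)$ can output $e$. Then $R_0=\emptyset$ and $R_i\cap B_{i-1}=R_{i-1}$, and the last of these sets is $R$.

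To find the rest of $R_i$, *ban* each edge of $\delta(B_{i-1})$, other than $e$, whose lower end is outside $R_{i-1}$. For $r\notin B_{i-1}$, the call Join$(B_i,r)$ outputs exactly one edge of $\delta(B_{i-1})$ and recurses at its lower end. So it can output $e$ exactly when it can avoid the banned edges.

Delete from $Q_{B_i}$ the links that use a banned edge, and call the result $Q'$. A perfect matching of $Q_{B_i}-B_{i-1}$ survives in $Q'$. Starting from it, (T1) finds all children $K$ for which $Q'-K$ has a perfect matching. A vertex $r\notin B_{i-1}$ belongs to $R_i$ exactly when it lies in such a child, or is a top of $B_i$ joined to such a child by an unbanned edge.

Each piece is searched at most twice, and each vertex is classified once. ∎

Lemma 4 lets us keep a pair solved under three operations.

**Move: replace $T$ by $T+a+b$.** First suppose that $G$ is bipartite and $e=ab$ is an edge. The map $J\mapsto J+e$ is a bijection from old joins to new joins with the same root. A nonoptimal join rooted at $v$ has at least $h(v)+2$ edges. So the new height is $h(v)-1$ for $v\in R$, and $h(v)+1$ otherwise. An old optimal join rooted at $a$ is a new optimal join rooted at $b$.

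In general, subdivide every edge once and repeat this along a shortest $a$–$b$ path. The cost is $O(\|G\|\operatorname{dist}(a,b))$.

**Add a new edge $ab$.** Use Move on a copy to get the heights $h'$ for $T+a+b$. The new heights are $\min(h,1+h')$. A new optimal join is the better of the two corresponding joins at a common root. The cost is that of Move.

**Bridge two disjoint pairs.** Connect $(G_1,T_1)$ to $(G_2,T_2)$ by an edge $ab$ with $a\in G_1$ and $b\in G_2$, and put $T=T_1+T_2+b$. By parity, a join uses $ab$ exactly when its root is in $G_2$. The heights are therefore $h_1(v)+h_2(b)$ on $G_1$, and $h_1(a)+1+h_2(v)$ on $G_2$. The union of optimal joins rooted at $a$ and at $b$ is optimal at $a$. The cost is $O(\|G\|)$.

**The algorithm.** Let $S$ be the given even set. Call a connected subgraph $H$ *done* if we have solved a pair $(H,T)$ in which $T$ differs from $S\cap V(H)$ in at most one vertex.

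Delete $t_0,t_1$ from $G$, or delete the wrap-around edges of the torus. What remains is the part of the lattice inside a coordinate box. Any sub-box with at least two coordinate values in each direction is connected, and its graph distances are at most a constant times Euclidean distances.

Process a box of $N$ vertices by halving its longer side and processing both halves recursively. Boxes of bounded size are handled by brute force. Then restore the $O(\sqrt N)$ edges between the halves, in order along the cut. Use Bridge for the first edge and Add for the others. When a later edge is added, its ends are at distance $O(1)$ through the previous edge.

Now $T$ is wrong in at most three vertices. If it is wrong in two or more, one Move over distance $O(\sqrt N)$ corrects two of them, and the box is done. The running time satisfies
$$t(N)=2t(N/2)+O(N^{3/2}),$$
so $t(N)=O(N^{3/2})$.

Finally, restore $t_0$ and $t_1$ in the same way, treating each as a one-vertex done graph. On the torus, use Add along each of the two deleted seams in order. The first edge of a seam has its ends at distance $O(L)$, and each later edge has its ends at distance $O(1)$. In both cases this stage costs $O(nL)$.

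Now $G$ is done. Since $|T|$ is odd and $|S|$ is even, $T=S+v$ for some vertex $v$. An optimal join rooted at $v$ is the required error. ∎

## 6. The parallel decoder: proof of (c)

Call a normal pair *thin* if its graph is planar and every vertex outside $T$ has degree at most three. Its pieces are planar, since a piece is obtained by contracting the children and replacing each top by a clique on at most three neighbours. By (T3) and (T2), its heights, basins and pieces are computable in NC.

A *table* for a factor-critical graph $Q$ lists a perfect matching of $Q-K$ for every node $K$. Tables for all pieces give optimal joins for all roots in NC. Indeed, use the tables in Step 2 of Join, and fix the choices in Step 1 arbitrarily. The recursive calls then form a directed graph on the pairs $(B,r)$. Find the calls reachable from $(V,v)$ by transitive closure and collect their outputs.

**Lemma 5.** *A table for a planar factor-critical graph $Q$ can be computed in NC.*

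*Proof.* The cases where $Q$ is a single node or a single odd circuit are immediate, so exclude them. Factor-criticality implies that $Q$ is connected and that every node has two distinct neighbours.

The edges of $Q$ split into *branches*. These are paths, possibly closed, whose inner nodes have degree two and whose ends have degree at least three. The number of branches is
$$s=s(Q)=|E(Q)|-\#\{\text{nodes of degree two}\}.$$
At most $2s/3$ nodes have degree at least three. So a spanning tree $F$ omits $k\ge s/3+1$ edges.

*Weights.* Put $w=0$ on $F$, and give the other edges the weights $1,\dots,k$. Let $M=1+\sum_ew(e)$. Replace each edge $e$ by a path of length $\ell(e)=2M+2w(e)$, and take $T=V(Q)$.

Because $M$ is large, the optimal joins rooted at a node $v$ correspond to the minimum-weight perfect matchings of $Q-v$. In particular, the heights of nodes differ by less than $2M$.

No inner vertex of the path for $uv$ is a local minimum. So the height rises from both ends to a single inner *peak*, of height
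$$\tfrac12\big(h(u)+h(v)+\ell(uv)\big). \tag{4}$$
The pair is therefore normal and thin. Every link passes through a peak, so each edge of $Q$ gives at most one link in all the pieces together.

Compute tables for the pieces recursively and in parallel, and assemble a table for $Q$ as above. The total number of edges does not grow from one depth to the next. It remains to show that the depth is logarithmic. We prove that every piece $Q_B$ satisfies
$$s(Q_B)\le\tfrac{23}{24}\,s. \tag{5}$$

*Peaks on a branch have equal height.* Let $v$ have degree two, with neighbours $u$ and $x$. A perfect matching of $Q-u$ consists of $vx$ and a perfect matching of $Q-\{u,v,x\}$. The same holds with $u$ and $x$ exchanged. Hence $h(u)-\ell(vx)=h(x)-\ell(vu)$, and (4) takes the same value on both edges.

Let $c$ be the height of the tops of $B$, and let $j$ be the number of branches whose peak height is not $c$. Only the other $s-j$ branches can supply links to $Q_B$. A branch that does so lies entirely in $B$, and its inner nodes remain nodes of degree two in $Q_B$. Hence $s(Q_B)\le s-j$.

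*Many branches have peak height different from $c$.* Delete the edges and inner nodes of those $j$ branches. Each branch has at most one edge outside $F$. So $F$ falls into at most $j+1$ trees, and at least $k-j$ non-tree edges remain.

Put $y(v)=(c-h(v)-M)/2$. By (4), every remaining edge satisfies
$$w(uv)=y(u)+y(v).$$
Since $w=0$ on $F$, the value $|y|$ is constant on each tree. A non-tree edge between trees with values $a$ and $b$ has weight $a+b$ or $|a-b|$. The non-tree weights are distinct and positive. So at most two non-tree edges join any two trees, and at most one has both ends in any one tree.

Contracting the trees leaves a planar graph. By Euler's formula, at most $3j$ pairs of trees are adjacent. Therefore
$$k-j\le 2\cdot3j+(j+1).$$
This gives $j\ge(k-1)/8\ge s/24$, which proves (5). ∎

To decode the planar or rotated code, choose any vertex $v$ and put $T=S+v$. Move $T$ to pendant leaves. Split each vertex of degree greater than three into a path of vertices of degree at most three, respecting the planar embedding.

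Let $N$ be one more than the number of edges created by splitting. Subdivide so that these edges have length $2$ and all other edges have length $2N$. The resulting pair is thin and has polynomial size.

Every original join extends across the splitting edges, and their total length is less than $2N$. So an optimal join rooted at a copy of $v$ restricts to a smallest $J$ with $\partial J=S$. By Lemmas 3 and 5, we can compute tables for all pieces, and hence this join, in NC. ∎
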